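\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hb}{\bar{\mathfrak{h}}}
\newcommand{\Om}{\mathcal{O}^{\mathrm{min}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Wg}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\dpt}{\mathsf{dpt}}
\DeclareMathOperator{\pty}{\mathsf{pty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Blocks for Lie superalgebras of Cartan type]
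{A short proof of the block theorem for Lie superalgebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B10, 17B66, 17B70}
\keywords{Lie superalgebras of Cartan type, parabolic BGG category, blocks, formal characters}

\begin{abstract}
Duan, Shu and Yao classified the blocks of the minimal parabolic BGG category $\Om$ for the graded Lie superalgebras of Cartan type $W(n)$, $\bar S(n)$ and $\bar H(n)$. We give a short proof of their theorem which treats all types at once. Dividing the character of a standard module by that of the corresponding co-standard module gives a series $F$ independent of the highest weight. The proof consists of two observations about $F$.

(1) Multiplication by $F$ preserves blocks.

(2) Multiplication by $F$ connects all dominant weights in a coset of the root lattice.

The only substantial results used are the PBW theorem and Weyl's theorems on complete reducibility and characters.
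\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

\subsection{}
Three of the Cartan series in Kac's list \cite{Kac77} of simple complex Lie superalgebras carry a natural $\Z$-grading. They are $W(n)$ for $n\geq3$, $S(n)$ for $n\geq4$, and $H(n)$ for $n\geq5$. Adjoining the Euler operator $\sfd$ to the last two gives $\bar S(n)$ and $\bar H(n)$. Let $\g=\bigoplus_{i\geq-1}\g_i$ be one of $W(n)$, $\bar S(n)$, $\bar H(n)$.

Irreducible characters of these algebras were computed by Serganova \cite{Ser05}, and the blocks of finite-dimensional $W(n)$-modules were found by Shomron \cite{Sho02}. Duan, Shu and Yao \cite{DSY} introduced the parabolic BGG category $\Om$ attached to $\g_{-1}\oplus\g_0$ and determined its blocks in all three types.

\subsection{}
A simple object $L$ of $\Om$ is determined by its lowest graded component, an irreducible $\g_0$-module. This component has a highest weight $\lambda$, a degree $\dpt(L)$ called the depth, and a parity $\pty(L)$. We write $L=L(\lambda)$. Let $Q$ be the root lattice of $\g$, and put $\ell(\lambda)=\lambda(\sfd)$. Our purpose is to give a new proof of the following result, which is \cite[Theorem 0.2]{DSY}.

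\begin{thm}[See Theorem \ref{thm:blocks} and Corollary \ref{cor:list}]\label{thm:intro}
Two simple objects $L(\lambda)$ and $L(\mu)$ of $\Om$ belong to one block exactly when
\begin{itemize}
\item[(1)] $\mu-\lambda\in Q$,
\item[(2)] $\dpt(L(\mu))-\dpt(L(\lambda))=\ell(\mu-\lambda)$, and
\item[(3)] $\pty(L(\mu))-\pty(L(\lambda))=\overline{\ell(\mu-\lambda)}$ in $\Z_2$.
\end{itemize}
\end{thm}

In the introduction of \cite{DSY}, condition (2) is printed with $\ell(\lambda-\mu)$. The sign above is that of the Depth Lemma and of the detailed block theorems in \cite[\S6]{DSY}.

\subsection{}
The content of the theorem is that the conditions are sufficient. The proof in \cite{DSY} first links the $\g_0$-constituents of a standard module by coinducing extensions of $\g_{\geq0}$-modules, and then goes type by type. For $\bar S(n)$ it uses Serganova's composition factors of Kac modules and the Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by Kumar \cite{Kum88}. For $\bar H(n)$ it passes to a larger superalgebra, shows that the standard modules of the latter stay indecomposable on restriction, and treats even and odd $n$ separately.

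We work with characters instead. For the standard and co-standard modules one has $\ch\Delta(\lambda)=F\cdot\ch\nabla(\lambda)$, where
\[
F=\frac{\ch U(\g_{\geq1})}{\ch\ext(\g_{-1}^*)}.
\]
Let $\chi_\lambda$ be the irreducible character of $\g_0$ with highest weight $\lambda$. If $\chi_\mu$ occurs in $F\chi_\lambda$, with a coefficient of either sign, then $\lambda$ and $\mu$ lie in one block (Lemma \ref{lem:link}). Now list the weights of a homogeneous component of $F$ by decreasing height, and add them to $\lambda$ one at a time. Each partial sum is dominant, and Weyl's formula shows that each step has a nonzero coefficient (Lemma \ref{lem:steps}). The weights of $F$ in degrees one and two generate $Q$ (Lemma \ref{lem:support}), and the theorem follows.

\subsection{}
The idea of linking simple modules by expanding a large induced module in terms of small ones comes from the modular theory. It is due to Nakano \cite{Nak92} and Holmes--Nakano \cite{HN93} for restricted Lie algebras of Cartan type, and Ou \cite{Ou20} carried it over to restricted superalgebras. Those arguments use auxiliary subalgebras and give expansions in which every restricted weight occurs.

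Over $\CC$, the closest argument is Shomron's \cite{Sho02}. He uses the subalgebra $\mathfrak{sl}(1|n)\subseteq W(n)$ to construct extensions of Kac modules along the weights of $(W(n)/\mathfrak{sl}(1|n))_1$. The character of this space is the degree one part of $F$. Since we allow virtual characters, we need no such subalgebra. The price is possible cancellation, which Lemma \ref{lem:steps} rules out. That lemma is an application of Brauer's classical method for decomposing tensor products (see \cite[\S24]{Hum72}).

\subsection{}
Section \ref{sec:pre} fixes notation. Sections \ref{sec:cat} and \ref{sec:proj} set up the category and its projective covers. This material is standard (compare \cite{Bru04} and \cite[\S\S3--4]{DSY}), and we include the proofs so that no result of \cite{DSY} is assumed. The new argument is in Section \ref{sec:blocks}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Lie superalgebras of Cartan type}
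The ground field is $\CC$, and we refer to \cite{Kac77} for the following descriptions. Let $V$ be an odd space of degree $1$ with basis $\xi_1,\dots,\xi_n$, and put $D_i=\partial/\partial\xi_i$. The superderivations $\sum f_iD_i$ of $\ext V$ form the Lie superalgebra
\[
W(n)=\bigoplus_{i\geq-1}W(n)_i,\qquad W(n)_i=\ext^{i+1}V\otimes V^*.
\]
The subalgebra $S(n)$ is the kernel of the divergence $\sum f_iD_i\mapsto\sum D_i(f_i)$. The subalgebra $H(n)$ is the derived algebra of the Hamiltonian vector fields for a nondegenerate symmetric form on $V$. It has $H(n)_0=\mathfrak{so}(V)$, and $H(n)_i\cong\ext^{i+2}V$ over $\mathfrak{so}(V)$ for $-1\leq i\leq n-3$. With $\sfd=\sum\xi_iD_i$, put $\bar S(n)=S(n)\oplus\CC\sfd$ and $\bar H(n)=H(n)\oplus\CC\sfd$.

Throughout, $\g$ is $W(n)$ with $n\geq3$, $\bar S(n)$ with $n\geq4$, or $\bar H(n)$ with $n\geq5$. The component $\g_i$ has parity $\bar i$, and $\sfd$ acts on it by $i$. Moreover $\g_{-1}=V^*$ and $\g_0=\g_0'\oplus\CC\sfd$, where $\g_0'$ is the simple Lie algebra $\mathfrak{sl}(V)$ or $\mathfrak{so}(V)$.

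\subsection{The root lattice}
Fix the standard Cartan subalgebra $\hb$ and Borel subalgebra of $\g_0$. Let $\Wg$ be the Weyl group of $\g_0$, let $\rho$ be half the sum of its positive roots, and let $\Lambda^+\subseteq\hb^*$ be the set of weights that are dominant integral for $\g_0'$. Let $Q_0\subseteq Q$ be the groups generated by the roots of $\g_0$ and of $\g$ respectively. The next lemma is the only step in the proof of Theorem \ref{thm:intro} that looks at the individual types.

\begin{lem}\label{lem:basic}
{\rm(1)} $\dim\g_1>n$.

{\rm(2)} If $\alpha\in Q$ and $\ell(\alpha)=1$, then $\alpha$ and the weights of $\g_2$ generate $Q$.
\end{lem}

\begin{proof}
(1) The dimension is at least $n\binom n2-n$ for $W(n)$ and $\bar S(n)$, and equals $\binom n3$ for $\bar H(n)$.

(2) The action of $\g_0'$ on $\g_2$ is nontrivial. For $W(n)$ and $\bar S(n)$, the element $\xi_1D_1-\xi_nD_n$ does not kill $\xi_1\xi_2\xi_3D_n\in\g_2$. For $\bar H(n)$, we have $\g_2\cong\ext^4V$ with $n>4$. As $\g_0'$ is simple, the action is faithful. Hence every root of $\g_0$ is a difference of two weights of $\g_2$, and the group in question contains $Q_0$.

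Since $V$ is irreducible over $\g_0$, its weights are all congruent modulo $Q_0$ to one of them, say $\epsilon$. The weights of $\g_i\subseteq\ext^{i+1}V\otimes V^*$ are then congruent to $i\epsilon$. So every $\beta\in Q$ satisfies $\beta\equiv\ell(\beta)\epsilon\equiv\ell(\beta)\alpha$ modulo $Q_0$.
\end{proof}

\subsection{Weights and characters}\label{ss:weights}
From now on we treat degree and parity as part of the weight. Thus \emph{weights are elements of}
\[
X=\hb^*\times\Z\times\Z_2,
\]
and the dominant ones form the set $\E=\Lambda^+\times\Z\times\Z_2$. The group $\Wg$ acts on the first factor, and $\rho$ means $(\rho,0,\bar0)$. We embed $Q$ in $X$ by $\alpha\mapsto(\alpha,\ell(\alpha),\overline{\ell(\alpha)})$, which gives each root vector of $\g$ its actual degree and parity. Conditions (1)--(3) of Theorem \ref{thm:intro} then become the single condition $\mu-\lambda\in Q$ in $X$.

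Characters are taken in the ring of sums $\sum_{\nu\in X}a_\nu e^\nu$, with $a_\nu\in\Z$, that have finitely many nonzero terms of degree at most $d$ for each $d$. Likewise, in every infinite sum below only finitely many terms contribute in degrees at most $d$. The \emph{support} of $\sum a_\nu e^\nu$ is the set of $\nu$ with $a_\nu\neq0$.

For $\lambda\in\E$, let $L^0(\lambda)$ be the irreducible $\g_0$-module of highest weight $\lambda$, placed in the degree and parity of $\lambda$. Put $\chi_\lambda=\ch L^0(\lambda)$. The $\chi_\lambda$ form a $\Z$-basis of the finite $\Wg$-invariant sums supported on integral weights. Weyl's character formula \cite[\S24]{Hum72} reads
\begin{equation}\label{eq:weyl}
A(\rho)\chi_\lambda=A(\lambda+\rho),\qquad\text{where }A(\nu)=\sum_{w\in\Wg}\sgn(w)e^{w\nu}.
\end{equation}
Consequently, the coefficient of $\chi_\mu$ in such an invariant sum $f$ is the coefficient of $e^{\mu+\rho}$ in $A(\rho)f$.

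The \emph{height} $h(\nu)$ of an integral weight $\nu$ is its value on half the sum of the positive coroots of $\g_0$. Simple roots of $\g_0$ have height $1$, and
\begin{equation}\label{eq:height}
h(w(\lambda+\rho))<h(\lambda+\rho)\qquad\text{for }\lambda\in\E\text{ and }1\neq w\in\Wg,
\end{equation}
because $\lambda+\rho-w(\lambda+\rho)$ is a nonempty sum of simple roots.

\section{The category \texorpdfstring{$\Om$}{Omin}}\label{sec:cat}

\subsection{}
Put $\sfp=\g_{-1}\oplus\g_0$.

\begin{defn}[\cite{DSY}]
The objects of $\Om$ are the $\Z$-graded $\g$-supermodules $M=\bigoplus_iM_i$ with $\dim M_i<\infty$ that are semisimple over $\hb$ and locally finite over $\sfp$. Morphisms are $\g$-homomorphisms preserving degree and parity.
\end{defn}

By Weyl's theorem, every object is a direct sum of modules $L^0(\lambda)$ over $\g_0$. Submodules are always graded, and a \emph{composition factor} means a simple subquotient.

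\subsection{Standard and co-standard modules}\label{ss:standard}
For $\lambda\in\E$ put
\[
\Delta(\lambda)=U(\g)\otimes_{U(\sfp)}L^0(\lambda),\qquad
\nabla(\lambda)=\Hom_{U(\g_{\geq0})}(U(\g),L^0(\lambda)),
\]
where $\g_{-1}$, respectively $\g_{\geq1}$, acts on $L^0(\lambda)$ by zero. By the PBW theorem these are objects of $\Om$, and
\begin{equation}\label{eq:chars}
\ch\Delta(\lambda)=\ch U(\g_{\geq1})\cdot\chi_\lambda,\qquad
\ch\nabla(\lambda)=\ch\ext V\cdot\chi_\lambda.
\end{equation}

The module $\Delta(\lambda)$ is generated by its lowest component $L^0(\lambda)$, so its proper submodules vanish in that degree. Their sum is therefore proper, and the quotient $L(\lambda)$ is simple with lowest component $L^0(\lambda)$. Since $\g_{-1}^{n+1}=0$ in $U(\g)$, every nonzero object has nonzero $\g_{-1}$-invariants, and so receives a nonzero map from some $\Delta(\lambda)$. Hence the $L(\lambda)$, $\lambda\in\E$, are all the simple objects, without repetition.

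Over $\g_{-1}$ we have $\nabla(\lambda)\cong\Hom_\CC(U(\g_{-1}),L^0(\lambda))$, whose invariants are the lowest component $L^0(\lambda)$. So every nonzero submodule of $\nabla(\lambda)$ contains the submodule generated by $L^0(\lambda)$. The latter is therefore simple, and isomorphic to $L(\lambda)$.

\begin{lem}\label{lem:JH}
If the degrees of $M\in\Om$ are bounded below, then $\ch M$ is a sum, possibly infinite, of characters of composition factors of $M$.
\end{lem}

\begin{proof}
Let $N_d$ be the submodule generated by $M_{>d+n}$. Since $U(\g)=U(\g_{\geq0})U(\g_{-1})$ lowers degrees by at most $n$, we have $M_{>d+n}\subseteq N_d\subseteq M_{>d}$. Thus the $N_d$ form a descending filtration which starts at $M$, has finite-dimensional quotients, and eventually vanishes in each degree. Refine each step to a composition series.
\end{proof}

\section{Projective covers}\label{sec:proj}

Blocks are defined in \cite{DSY} by means of projective covers, so we recall why these exist.

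\begin{prop}\label{prop:proj}
For $\lambda\in\E$, the module $L(\lambda)$ has a projective cover $P(\lambda)$ in $\Om$. All weights of $P(\lambda)$ lie in $\lambda+Q$.
\end{prop}

\begin{proof}
By the PBW theorem, $I=U(\g)\otimes_{U(\g_0)}L^0(\lambda)$ is an object of $\Om$ with weights in $\lambda+Q$. The space $\Hom_{\Om}(I,M)$ is the multiplicity space of $L^0(\lambda)$ in $M$, so it is finite-dimensional and exact in $M$. Hence $I$ is a finite direct sum of projective objects with finite-dimensional local endomorphism algebras. One of these, say $P$, admits a surjection $\pi:P\to L(\lambda)$.

If a submodule $N\subseteq P$ has $\pi(N)\neq0$, projectivity gives $\varphi:P\to N$ with $\pi\varphi=\pi$. As an endomorphism of $P$, the map $\varphi$ is not nilpotent, so it is invertible and $N=P$. Thus $\pi$ is a projective cover.
\end{proof}

\section{Blocks of \texorpdfstring{$\Om$}{Omin}}\label{sec:blocks}

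\subsection{Definition}
Following \cite{DSY}, let $\sim$ be the smallest equivalence relation on $\E$ such that $\lambda\sim\mu$ whenever $L(\lambda)$ and $L(\mu)$ are composition factors of the same $P(\nu)$. A \emph{block} is the full subcategory of objects whose composition factors belong to a given class.

\begin{lem}\label{lem:oneblock}
If $L(\mu)$ is a composition factor of $\Delta(\lambda)$ or of $\nabla(\lambda)$, then $\mu\sim\lambda$.
\end{lem}

\begin{proof}
The surjection $P(\lambda)\to L(\lambda)$ lifts to a map $P(\lambda)\to\Delta(\lambda)$, which is onto because its image contains $L^0(\lambda)$. This settles the first case. In the second case, projectivity gives a nonzero map $P(\mu)\to\nabla(\lambda)$, and its image contains $L(\lambda)$ by \S\ref{ss:standard}.
\end{proof}

\subsection{The quotient of the two characters}
Since $\ch\ext V$ is $1$ plus terms of positive degree, we may form
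\[
F=\frac{\ch U(\g_{\geq1})}{\ch\ext V}=1+F_1+F_2+\cdots,
\]
where $F_i$ has degree $i$. Each $F_i$ is a finite $\Wg$-invariant sum supported on $Q$. For $\lambda\in\E$, define integers $c_{\lambda,\mu}$ by
\[
F\chi_\lambda=\sum_{\mu\in\E}c_{\lambda,\mu}\chi_\mu.
\]

\begin{lem}\label{lem:link}
If $c_{\lambda,\mu}\neq0$, then $\lambda\sim\mu$.
\end{lem}

\begin{proof}
Let $B$ be the class of $\lambda$. Multiplying the last identity by $\ch\ext V$ and using \eqref{eq:chars}, we get
\[
\ch\Delta(\lambda)-\sum_{\mu\in B}c_{\lambda,\mu}\ch\nabla(\mu)
=\sum_{\mu\notin B}c_{\lambda,\mu}\ch\nabla(\mu).
\]
By Lemmas \ref{lem:JH} and \ref{lem:oneblock}, the left side has the form $\sum_{\nu\in B}m_\nu\ch L(\nu)$ with $m_\nu\in\Z$. Both $\ch L(\nu)$ and $\ch\nabla(\nu)$ equal $\chi_\nu$ plus terms of higher degree.

Suppose that $c_{\lambda,\mu}\neq0$ for some $\mu\notin B$. Then the right side is nonzero, and its lowest nonzero component is a combination of the $\chi_\mu$ with $\mu\notin B$. The lowest nonzero component of the left side is a combination of the $\chi_\nu$ with $\nu\in B$. This contradicts the linear independence of irreducible characters.
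\end{proof}

\begin{lem}\label{lem:support}
The supports of $F_1$ and $F_2$ generate $Q$.
\end{lem}

\begin{proof}
Write $F_1=\ch\g_1-\ch V=\sum_\alpha b_\alpha e^\alpha$. This is nonzero by Lemma \ref{lem:basic}(1), and $\ell=1$ on its support. As $\g_1$ and $V$ are odd, the PBW theorem gives
\[
F=\ch U(\g_{\geq2})\cdot\prod_\alpha(1+e^\alpha)^{b_\alpha}.
\]
Hence $F_2-\ch\g_2$ is supported on sums of two elements of the support of $F_1$. The group generated by the two supports therefore contains all weights of $\g_2$, and Lemma \ref{lem:basic}(2) applies.
\end{proof}

\subsection{Adding weights in order of height}
The following statement concerns $\g_0$ alone.

\begin{lem}\label{lem:steps}
Let $f=\sum_{j=1}^ma_je^{\alpha_j}$ be $\Wg$-invariant, with nonzero integers $a_j$ and distinct $\alpha_j\in Q$ numbered so that $h(\alpha_1)\geq\dots\geq h(\alpha_m)$. Put $\beta_0=0$ and $\beta_k=\alpha_1+\dots+\alpha_k$. Then the following hold for $1\leq k\leq m$.
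\begin{itemize}
\item[(1)] $\beta_k\in\E$.
\item[(2)] For every $\lambda\in\E$, the coefficient of $\chi_{\lambda+\beta_k}$ in $f\chi_{\lambda+\beta_{k-1}}$ is $a_k$.
\end{itemize}
\end{lem}

\begin{proof}
The group $\Wg$ permutes the $\alpha_j$. So if $\sigma$ is a sum of $k$ distinct $\alpha_j$, the same is true of $w\sigma$, and
\begin{equation}\label{eq:top}
h(w\sigma)\leq h(\beta_k)\qquad\text{for all }w\in\Wg.
\end{equation}

(1) For a simple root $\gamma$ of $\g_0$ with reflection $s_\gamma$, this gives $\langle\beta_k,\gamma^\vee\rangle=h(\beta_k)-h(s_\gamma\beta_k)\geq0$.

(2) Put $\kappa=\lambda+\rho+\beta_{k-1}$. By \eqref{eq:weyl} and the invariance of $f$, we must find the coefficient of $e^{\kappa+\alpha_k}$ in
\[
fA(\kappa)=\sum_{w\in\Wg}\sum_{j=1}^m\sgn(w)\,a_j\,e^{w(\kappa+\alpha_j)}.
\]
The terms with $w=1$ contribute $a_k$. Suppose that $w(\kappa+\alpha_j)=\kappa+\alpha_k$ with $w\neq1$. Applying \eqref{eq:height} to $\lambda+\beta_k\in\E$ and $w^{-1}$, we get $h(\kappa+\alpha_j)<h(\kappa+\alpha_k)$, so $j>k$. Therefore $\sigma=\beta_{k-1}+\alpha_j$ is a sum of $k$ distinct elements of the support of $f$. Now \eqref{eq:height} and \eqref{eq:top} give
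\[
h(w(\kappa+\alpha_j))=h(w(\lambda+\rho))+h(w\sigma)
<h(\lambda+\rho)+h(\beta_k)=h(\kappa+\alpha_k),
\]
a contradiction.
\end{proof}

\subsection{The block theorem}
By \S\ref{ss:weights}, the next statement is Theorem \ref{thm:intro}.

\begin{thm}\label{thm:blocks}
For $\lambda,\mu\in\E$, we have $\lambda\sim\mu$ if and only if $\mu-\lambda\in Q$.
\end{thm}

\begin{proof}
The condition is necessary because the weights of $P(\nu)$ lie in $\nu+Q$. For the converse, consider
\[
\Gamma=\{\beta\in Q\cap\E\mid\nu\sim\nu+\beta\text{ for all }\nu\in\E\}.
\]
This set contains $0$ and is closed under addition, so the set of differences $\Gamma-\Gamma$ is a subgroup of $Q$.

Apply Lemma \ref{lem:steps} to $f=F_i$, where $i=1$ or $2$. For $\nu\in\E$, only the component $F_i$ of $F$ contributes to $c_{\nu+\beta_{k-1},\nu+\beta_k}$, for reasons of degree. So this coefficient is $a_k\neq0$, and Lemma \ref{lem:link} gives
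\[
\nu\sim\nu+\beta_1\sim\nu+\beta_2\sim\dots\sim\nu+\beta_m.
\]
Thus every $\beta_k$ lies in $\Gamma$, and every $\alpha_k=\beta_k-\beta_{k-1}$ lies in $\Gamma-\Gamma$. By Lemma \ref{lem:support}, $\Gamma-\Gamma=Q$.

If now $\mu-\lambda\in Q$, write $\mu-\lambda=\beta-\beta'$ with $\beta,\beta'\in\Gamma$. Then $\lambda\sim\lambda+\beta=\mu+\beta'\sim\mu$.
\end{proof}

\subsection{The list of blocks}
We finish by reading off the parametrizations of \cite[\S6]{DSY}. In the usual coordinates on $\hb^*$, the weights of $V$ are $\epsilon_1,\dots,\epsilon_n$ for $W(n)$ and $\bar S(n)$. For $\bar H(2r)$ they are $\delta\pm\epsilon_i$ with $1\leq i\leq r$, and for $\bar H(2r+1)$ there is the further weight $\delta$. Here $\delta$ vanishes on $\hb\cap\g_0'$ and $\delta(\sfd)=1$. Put $\Xi=\epsilon_1+\dots+\epsilon_n$ in the first two types. In type $\bar H$ put $\Theta=\epsilon_1+\dots+\epsilon_r$, with $\delta$ added when $n=2r$ and $r$ is odd.

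\begin{coro}\label{cor:list}
Let $R\subseteq\Lambda^+$ consist of the following weights, where $c$ runs through a set of representatives of the indicated quotient:
\begin{itemize}
\item[(1)] $c\,\Xi$ with $c\in\CC/\Z$, for $W(n)$ and $\bar S(n)$;
\item[(2)] $c\delta+d\Theta$ with $c\in\CC/\Z$ and $d\in\{0,\frac12\}$, for $\bar H(2r+1)$;
\item[(3)] $c\delta+d\Theta$ with $c\in\CC/2\Z$ and $d\in\{0,\frac12\}$, for $\bar H(2r)$.
\end{itemize}
Then each block of $\Om$ contains $L(\lambda)$ for exactly one $\lambda\in R\times\Z\times\Z_2$. Every object of $\Om$ is a direct sum of objects lying in blocks.
\end{coro}

\begin{proof}
Since $V^*\subseteq\g\subseteq\ext V\otimes V^*$, the group $Q$ is generated by the weights of $V$. As a subgroup of $\hb^*$, it is therefore $\sum\Z\epsilon_i$ in case (1) and $\Z\delta+\sum\Z\epsilon_i$ in case (2). In case (3) it consists of the elements of $\Z\delta+\sum\Z\epsilon_i$ with even coordinate sum. The $\epsilon$-coordinates of an element of $\Lambda^+$ are congruent modulo $\Z$, and in type $\bar H$ they lie in $\frac12\Z$. So every element of $\Lambda^+$ is congruent modulo $Q$ to exactly one element of $R$, and Theorem \ref{thm:blocks} gives the first assertion. For the second, group the weight spaces of an object according to the cosets of $Q$ in $X$.
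\end{proof}

In \cite{DSY} the label $d$ ranges over $\CC/\Z$. The values outside $\frac12\Z/\Z$ correspond to no dominant integral weight.

\begin{rem}
(1) The proof applies unchanged to the algebra $\overline{CH}(n)$, $n\geq5$, spanned by $\sfd$ and all Hamiltonian vector fields, since it agrees with $\bar H(n)$ in degrees at most $2$. For the excluded algebras $W(2)$ and $\bar H(4)$ one has $F=1$.

(2) The proof of sufficiency used the relation $\sim$ only through Lemma \ref{lem:oneblock}. The module $\nabla(\lambda)$ is finite-dimensional and indecomposable. So are the nonzero quotients $\Delta(\lambda)/N_d$ from the proof of Lemma \ref{lem:JH}, and every composition factor of $\Delta(\lambda)$ occurs in one of them. Hence, if $\mu-\lambda\in Q$, then $L(\lambda)$ and $L(\mu)$ are already joined by a chain of finite-dimensional indecomposable modules. For $W(n)$, forgetting the $\Z$-grading recovers the indecomposability of the blocks in \cite{Sho02}.
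\end{rem}

\end{document}
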